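\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newcommand{\ai}{{\rm Ai}}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}{\noindent Proof. \quad}
\newcommand{\epf}{\hfill $\square$\medskip}

\begin{document}

\noindent
{\bf Corrections to the $n/\sqrt3$ law for the real zeros of random orthogonal polynomials of Hermite, Laguerre and Jacobi type}

{\small
\begin{quote}
A linear combination of the first $n$ orthonormal polynomials, with independent standard Gaussian coefficients, has on average $n/\sqrt3+o(n)$ real zeros for a wide class of weights. Lubinsky, Pritsker and Xie have asked for the rate of convergence. We compute the mean up to $o(1)$ for weights of Hermite, Laguerre and Jacobi type. Each hard edge of the support contributes $(\log n)/2\pi$ and each soft edge $(\log n)/6\pi$, and the constant term is given by integrals formed from the Bessel and Airy kernels. The expansion is unchanged when a Jacobi weight is multiplied by a positive function which is H\"older continuous with exponent $\gamma>1/2$ in the angle variable. For $\gamma<1/2$ the remainder is $O(n^{1-2\gamma})$, and this is best possible. For factors which are only continuous there is no rate at all.
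\end{quote}
}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A linear combination of $1,x,\dots,x^{n-1}$ with independent standard Gaussian coefficients has few real zeros. Kac \cite{Ka43} found the leading term of their mean number, and Wilkins \cite{Wi88} extended it to an asymptotic series which begins
\begin{equation}\label{kac}
\frac2\pi\log n+0.6257\ldots+O(n^{-2}).
\end{equation}
The count is of a different order when the monomials are replaced by the orthonormal polynomials $p_k$ of a weight $w$ on the real line. Let $X_0,X_1,\dots$ be independent N$[0,1]$ variables, and let $E_n(I)$ denote the mean number of zeros in $I\subset\R$ of
$$
X_0p_0(x)+X_1p_1(x)+\cdots+X_{n-1}p_{n-1}(x).
$$
Das \cite{Da71} showed that $E_n([-1,1])\sim n/\sqrt3$ for the Legendre polynomials, and Das and Bhatt \cite{DB82} treated the Jacobi polynomials. Lubinsky, Pritsker and Xie \cite{LPX16} proved, under mild conditions on a weight of compact support, that
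\begin{equation}\label{law}
\lim_{n\to\infty}\frac{E_n(\R)}n=\frac1{\sqrt3},\qquad
\lim_{n\to\infty}\frac{E_n(I)}n=\frac{\nu(I)}{\sqrt3}.
\end{equation}
Here $I$ is an interval in the support and $\nu$ is the equilibrium measure, which for $[-1,1]$ is $dx/\pi\sqrt{1-x^2}$. The law has since been established for exponential weights \cite{PX15,LPX18} and for non-Gaussian coefficients \cite{DNV23,DLNNP}.

Finding the rates of convergence in (\ref{law}) is posed as an open problem at the end of Section 2 of \cite{LPX16}. Even for the Legendre weight, the best estimate known to us is $E_n([-1,1])=n/\sqrt3+o(n^\delta)$ for all $\delta>0$, due to Wilkins \cite{Wi97}. Expansions as precise as (\ref{kac}) are available for two neighbouring models, namely random cosine sums \cite{Wi91} and polynomials orthogonal on the unit circle \cite{AY19}. The purpose of this paper is to obtain them on the real line, and to determine how the rate depends on the smoothness of the weight.

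Consider first the weight
\begin{equation}\label{wJ}
w(x)=(1-x)^\alpha(1+x)^\beta e^{f(x)},\qquad -1<x<1,\quad \alpha,\beta>-1,
\end{equation}
with $f$ real and continuous on $[-1,1]$. Let $\omega$ be the modulus of continuity of $\theta\mapsto f(\cos\theta)$, and set
\begin{equation}\label{Om}
\Omega_n=\int_0^\pi\frac{\omega(t)^2}{(t+1/n)^2}\,dt .
\end{equation}
We show that, uniformly in the interval $I\subset[-1,1]$,
\begin{equation}\label{rate}
E_n(I)=\frac{n\,\nu(I)}{\sqrt3}+O(1+\Omega_n),\qquad
E_n(\R)=\frac n{\sqrt3}+\frac1\pi\log n+O(1+\Omega_n).
\end{equation}
Suppose that $\Omega_n$ is bounded, as it is when $f$ is H\"older continuous with exponent greater than $1/2$. Then
\begin{equation}\label{resJ}
E_n([-1,1])=\frac n{\sqrt3}+c_\alpha^{\rm in}+c_\beta^{\rm in}+o(1),\qquad
E_n(\R)=\frac n{\sqrt3}+\frac1\pi\log 2n+c_\alpha+c_\beta+o(1).
\end{equation}
The constants are defined in (\ref{const}) in terms of the Bessel kernel, and they do not depend on $f$. In particular, the remainder in Wilkins' theorem has a finite limit. If $\omega(t)=O(t^\gamma)$ with $\gamma<1/2$, the error in (\ref{rate}) is $O(n^{1-2\gamma})$, and we show that this order is attained. We also show that for continuous $f$ the convergence in (\ref{law}) can be arbitrarily slow, so that no rate holds under the hypotheses of \cite{LPX16} alone.

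Now let $q$ be a real polynomial with positive leading coefficient. For $w=e^{-q}$ on $\R$, with $q$ of degree $2m$, we obtain
\begin{equation}\label{resH}
E_n(\R)=\frac n{\sqrt3}+\frac1{3\pi}\log 8mn+2c_{\ai}+o(1),
\end{equation}
and for $w=x^\alpha e^{-q}$ on $(0,\infty)$, with $q$ of degree $m$,
\begin{equation}\label{resL}
E_n(\R)=\frac n{\sqrt3}+\frac1{2\pi}\log\frac{4mn}{2m-1}+\frac1{6\pi}\log 2mn+c_\alpha+c_{\ai}+o(1).
\end{equation}
The constant $c_{\ai}$ comes from the Airy kernel. The case $m=1$ covers the classical Hermite and Laguerre polynomials. Supports made of several intervals, and non-Gaussian coefficients, are not treated here.

The proofs divide the line into bulk, edge and exterior regions. Matched bulk and edge expansions, and the reading of $O(1)$ masses at the end points as integrals of an edge profile, were used for random matrix eigenvalue densities in \cite{GFF05,FFG06}. A proof of the constant term needs error bounds which are uniform where the regions overlap. We take these from the differential system satisfied by $(p_n,p_{n-1})$. The $O(1)$ part of the bulk is then fixed by the fact that $p_n$ has exactly $n$ zeros, so the recurrence coefficients are needed only to leading order.

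Section 2 collects the general formulas. In Section 3 the density of zeros is estimated in the bulk and outside the support. In Section 4 it is computed at the edge, and the three regions are matched to give (\ref{resH}), (\ref{resL}), and (\ref{resJ}) for polynomial $f$. Section 5 bounds the effect of a general continuous $f$. In Section 6 we deduce (\ref{rate}) and (\ref{resJ}) in full, and construct the weights which show that the rate is optimal.

\section{Hermite, Laguerre and Jacobi type weights -- general formulas}

\subsection{Definitions and known results}

Write the recurrence as $xp_k=a_{k+1}p_{k+1}+b_kp_k+a_kp_{k-1}$, and let
\begin{equation}\label{CD}
K(x,y)=\sum_{k=0}^{n-1}p_k(x)p_k(y)=a_n\frac{p_n(x)p_{n-1}(y)-p_{n-1}(x)p_n(y)}{x-y}.
\end{equation}
The Kac--Rice formula (see e.g.~\cite[Proposition 1.1]{LPX16}) states that
\begin{equation}\label{KR}
E_n(I)=\frac1\pi\int_I s(x)\,dx,\qquad
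s=s[K]:=\Big(\partial_x\partial_y\log K(x,y)\big|_{y=x}\Big)^{1/2}.
\end{equation}
The measure $s[K]\,|dx|$ is invariant under changes of variable. It is also unchanged when $K$ is multiplied by a factor $\pm\phi(x)\phi(y)$. For a kernel $(u_1(x)u_2(y)-u_2(x)u_1(y))/(x-y)$, Taylor expansion gives
\begin{equation}\label{Sch}
s^2=\tfrac16\,\cS(u_2/u_1),\qquad \cS r:=\frac{r'''}{r'}-\frac32\Big(\frac{r''}{r'}\Big)^2 .
\end{equation}
The use of the Schwarzian derivative $\cS$ for the density of real zeros is due to Antezana, Marzo and Olsen \cite{AMO17}, whose examples include the Airy and Bessel kernels.

Let $F_\alpha(\xi)=\sum_{k\ge0}(\xi/4)^k/(k!\,(\alpha+1)_k)$. Then $\xi F_\alpha''+(\alpha+1)F_\alpha'=F_\alpha/4$, and $F_\alpha(-z^2)$ is a constant multiple of $z^{-\alpha}J_\alpha(z)$. We take the two edge kernels in the form
\begin{align*}
K_{\ai}(\xi,\eta)&=\frac{\ai(\xi)\ai'(\eta)-\ai'(\xi)\ai(\eta)}{\xi-\eta}=\int_0^\infty\ai(\xi+t)\ai(\eta+t)\,dt,\\
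K_\alpha(\xi,\eta)&=\frac{\xi F_\alpha'(\xi)F_\alpha(\eta)-F_\alpha(\xi)\,\eta F_\alpha'(\eta)}{\xi-\eta}
=\frac14\int_0^1F_\alpha(t\xi)F_\alpha(t\eta)\,t^\alpha dt .
\end{align*}
Both are entire, and positive on the real diagonal. Let $*$ stand for $\ai$ or $\alpha$. Put $s_*=s[K_*]$ and
$$
\chi_{\ai}(L)=\tfrac23L^{3/2},\qquad \chi_\alpha(L)=L^{1/2}-\tfrac12\pi\alpha .
$$
The constants in the Introduction are
\begin{equation}\label{const}
c_*^{\rm in}=\frac1\pi\lim_{L\to\infty}\Big(\int_{-L}^0s_*\,d\xi-\frac{\chi_*(L)}{\sqrt3}\Big),\qquad
c_*=c_*^{\rm in}+\frac1\pi\lim_{L\to\infty}\Big(\int_0^Ls_*\,d\xi-\frac14\log L\Big).
\end{equation}
The existence of the limits is part of Proposition \ref{pMain}.

Until the end of Section 4 the weight is of Hermite type (as in (\ref{resH})), of Laguerre type (as in (\ref{resL}), with $\alpha>-1$), or of Jacobi type (meaning (\ref{wJ}) with $f$ a polynomial). It is known that, for some $c>0$,
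\begin{equation}\label{rec}
\begin{array}{lll}
a_n\sim c\,n^{1/2m}, & b_n=o(a_n), & \mbox{Hermite type \cite{DKMVZ}},\\
a_n\sim c\,n^{1/m}, & b_n\sim2a_n, & \mbox{Laguerre type \cite{Va07}},\\
a_n\to1/2, & b_n\to0, & \mbox{Jacobi type \cite{KMVV04}}.
\end{array}
\end{equation}
For each $n$ we replace the variable by $2a_nx$ in the first case and by $2a_n(1+x)$ in the second. From now on $w,p_k,a_k,b_k$ refer to the rescaled weight. In all cases we then have $a_{n+j}\to\frac12$ and $b_{n+j}\to0$ for fixed $j$. The zeros of $p_n$ lie in $[-1-o(1),1+o(1)]$. In the first two cases this follows from (\ref{rec}) and Gershgorin's theorem.

The ratio $r=p_{n-1}/p_n$ is $a_n$ times the last diagonal entry of the resolvent of the $n\times n$ Jacobi matrix. It is therefore the Stieltjes transform of a positive measure on the zeros of $p_n$. The moments of this measure converge to those obtained with $a_k=\frac12$, $b_k=0$, and so
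\begin{equation}\label{rlim}
r(x)\to x-\sqrt{x^2-1}\qquad\mbox{locally uniformly in }(\mathbb C\cup\{\infty\})\setminus[-1,1].
\end{equation}

\subsection{The differential system}

Let $\sigma=1$, $1+x$, $1-x^2$ in the three cases respectively. Then $\tau=\sigma w'/w$ is a polynomial of fixed degree. For vectors in the plane write $W(u,v)=u_1v_2-u_2v_1$. Systems of the following kind are classical (see e.g.~\cite{Ma95,CI97}). We give a derivation because the limit of the coefficients is needed.

\begin{prop}\label{pSys}
For large $n$ there are real polynomials $A,B,C$ of bounded degree such that $P=(p_n,p_{n-1})^T$ satisfies
\begin{equation}\label{sys}
\sigma P'+\tfrac12\tau P=nMP,\qquad M=\begin{pmatrix}-B&A\\-C&B\end{pmatrix}.
\end{equation}
As $n\to\infty$ we have $(A,B,C)\to(h,xh,h)$, where the polynomial $h$ is positive on $[-1,1]$. For Hermite type $h(\pm1)=2m$. For Laguerre type $h(1)=m$ and $h(-1)=m/(2m-1)$. For Jacobi type $h=1$.
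\end{prop}

\pf
Integration by parts shows that $\cD=\sigma\,d/dx+\frac12(\sigma'+\tau)$ is skew-symmetric on the polynomials in $L^2(w)$. It raises the degree by a bounded amount, so $\cD p_k=\sum_j\cD_{jk}p_j$ with a banded skew-symmetric matrix. The recurrence expresses each $p_j$ with $j$ near $n$ through $p_n$ and $p_{n-1}$. This gives the equation in (\ref{sys}), with a polynomial matrix $M$ of bounded degree.

To find the trace of $M$, let $\hat p_k(x)=\int p_k(t)w(t)(x-t)^{-1}dt$ for non-real $x$. Moving $\cD$ onto $(x-t)^{-1}$ and using orthogonality gives $\sum_j\cD_{jk}\hat p_j=\sigma\hat p_k'+\frac12(\sigma'-\tau)\hat p_k$ for large $k$. The $\hat p_j$ obey the same recurrence as the $p_j$. Hence $\hat P=(\hat p_n,\hat p_{n-1})^T$ satisfies $\sigma\hat P'-\frac12\tau\hat P=nM\hat P$. Since $W(P,\hat P)=1/a_n$ is constant, ${\rm tr}\,M=0$.

For $j>k$ we have $\cD_{jk}=\frac12\int(\sigma'+\tau)p_jp_kw$, except that for Jacobi type $\cD_{k+1,k}$ has the further term $-ka_{k+1}$. By (\ref{rec}), $\tau/n$ tends to
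$$
\tau_\infty=-c'x^{2m-1},\qquad -c'(1+x)^m,\qquad 0
$$
in the three cases, with $c'>0$. Let $\langle\cdot\rangle$ be the mean with respect to $\nu$ on $[-1,1]$, and let $T_j,U_j$ be the Chebyshev polynomials. For $k=n,n-1$ and $j\ge1$ it follows that $\cD_{k\pm j,k}/n\to\pm d_j$. Here $d_j=\frac12\langle\tau_\infty T_j\rangle$ in the first two cases, and $d_j=-\frac12\delta_{j1}$ in the third.

Solutions of the limiting recurrence $p_{k+1}+p_{k-1}=2xp_k$ satisfy $p_{k+j}-p_{k-j}=U_{j-1}(x)(p_{k+1}-p_{k-1})$. So $M$ has the stated limit, with $h=-2\sum_jd_jU_{j-1}$. This is $1$ for Jacobi type. Otherwise
$$
h(x)=-\frac12\Big\langle\frac{\tau_\infty(x)-\tau_\infty(t)}{x-t}\Big\rangle_t ,
$$
which is positive on $[-1,1]$ because $\tau_\infty$ is strictly decreasing there.

The identities $\int(xp_n^2w)'=0$ and $\int((1+x)p_n^2w)'=0$ give $c'\langle x^{2m}\rangle=2$ and $c'\langle(1+x)^m\rangle=2$ respectively. The values $h(\pm1)$ now follow from $\langle x^{2j}\rangle=2^{-j}\langle(1+x)^j\rangle=4^{-j}\binom{2j}j$ and $\sum_{j<m}4^{-j}\binom{2j}j=2m\,4^{-m}\binom{2m}m$.
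\epf

Put
$$
D=AC-B^2\to h^2(1-x^2),\qquad g=A\,(B/A)'\to h .
$$
Let $u=w^{1/2}P$ and $v=Au_2-Bu_1$. Then $\sigma u'=nMu$, or equivalently
\begin{equation}\label{uv}
u_1'=\frac n\sigma\,v,\qquad v'=-\Big(\frac{nD}\sigma+g\Big)u_1+\frac{A'}A\,v,
\qquad\mbox{with}\quad r=\frac BA+\frac v{Au_1}.
\end{equation}

The reflection $x\mapsto-x$, $p_k\mapsto(-1)^kp_k$ preserves the form of these equations. So we describe the right edge, and obtain the corresponding statements at the left edge by reflection. The edge is {\it soft} if $\sigma(1)\ne0$. We then let $x_+$ be the simple zero of $D$ which tends to $1$. It is {\it hard} if $\sigma(1)=0$. We then let $x_+=1$, and denote the exponent of $w$ there by $\alpha$. At a hard edge, (\ref{sys}) shows that $\tau(1)/2=\alpha\sigma'(1)/2$ is an eigenvalue of $nM(1)$. Hence
\begin{equation}\label{D1}
n^2D(1)=-\tfrac14\alpha^2\sigma'(1)^2 .
\end{equation}
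The edge scale $\ep=\ep_+$ is
\begin{equation}\label{eps}
\ep=\Big(\frac{\sigma(1)^2}{2n^2h(1)^2}\Big)^{1/3}\quad\mbox{(soft)},\qquad
\ep=\frac{\sigma'(1)^2}{8n^2h(1)^2}\quad\mbox{(hard)}.
\end{equation}
At the left edge we write $x_-$ and $\ep_-$.

Below, $L_0$ is a large constant and $L\ge L_0$. The constants implied by $O$, $\lesssim$ and $\asymp$ do not depend on $n$, $x$ or $L$. Limits $n\to\infty$ are taken with $L$ fixed.

\section{Asymptotic expansions in the bulk and outside the support}

\subsection{The bulk}

Let $I_L=[x_-+L\ep_-,\,x_+-L\ep_+]$. For $x\in I_L$, let $d$ be the distance to the nearer edge and $\ep$ the scale of that edge. Since $D(x_\pm)=O(\ep_\pm)$, we have $D\asymp d$ on $I_L$. The function $\kappa=n\sqrt D/\sigma$ satisfies $\kappa'/\kappa=O(1/d)$. Also $\kappa d\asymp(d/\ep)^{3/2}$ near a soft edge, and $\kappa d\asymp(d/\ep)^{1/2}$ near a hard edge. Consequently
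\begin{equation}\label{small}
\sup_{I_L}\frac1{\kappa d}+\int_{I_L}\frac{dx}{\kappa d^2}=O(L^{-1/2}).
\end{equation}
Define a continuous Pr\"ufer angle $\psi$ on $I_L$ by $\sqrt D\,u_1=R\sin\psi$ and $v=R\cos\psi$, with $R>0$.

\begin{prop}\label{pBulk}
For $[x_1,x_2]\subset I_L$ we have
\begin{align}
\sqrt3\int_{x_1}^{x_2}s\,dx&=\int_{x_1}^{x_2}\kappa\,dx+O(L^{-1/2}),\label{bulk1}\\
\psi(x_2)-\psi(x_1)&=\int_{x_1}^{x_2}\Big(\kappa+\frac g{2\sqrt D}\Big)dx+O(L^{-1/2}).\label{bulk2}
\end{align}
The zeros of $p_n$ in $I_L$ are the points where $\psi\in\pi\mathbb Z$, and $\psi'>0$ at each of them.
\end{prop}

\pf
Put $\cA=nM/\sigma$, $\rho=W(u',u)$ and $\ell=\rho'/\rho$. Since $\cA^2=-\kappa^2$, we have $u''=\cA'u-\kappa^2u$. Resolving this vector along $u'$ and $u$ gives
$$
u''=\ell u'-\Big(\kappa^2+\frac{W(\cA'u,\cA u)}\rho\Big)u .
$$
The ratio of two solutions of $u''=\ell u'-bu$ has Schwarzian derivative $2(b+\ell'/2-\ell^2/4)$. As $\cA'$ is traceless, we also have
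\begin{equation}\label{rho}
\rho'=W(\cA'u,u),\qquad \rho''=W(\cA''u,u)+2W(\cA'u,\cA u).
\end{equation}
With (\ref{Sch}), these facts give the exact formula
\begin{equation}\label{exact}
3s^2=\kappa^2+\ell'+\frac{\ell^2}4-\frac{W(\cA''u,u)}{2\rho}.
\end{equation}

Now $\sigma\rho/n=W(Mu,u)=(v^2+Du_1^2)/A$, and $Mu=(v,(Bv-Du_1)/A)^T$. Hence
$$
|u|^2\lesssim W(Mu,u)/d,\qquad |Mu|^2\lesssim W(Mu,u).
$$
Further, $\cA'=(n/\sigma)(M'+O(d^{-1})M)$ and $\cA''=(n/\sigma)(M''+O(d^{-1})M'+O(d^{-2})M)$, where the $O$ terms are scalars. It follows that
$$
\ell=O(1/d),\qquad \frac{W(\cA''u,u)}\rho=O(1/d^2),\qquad
\frac{W(\cA'u,\cA u)}\rho=\frac n\sigma\,\frac{W(M'u,Mu)}{W(Mu,u)}=O(\kappa/d).
$$
Then $\ell'=O(\kappa/d)$ by (\ref{rho}), and (\ref{exact}) gives
$$
\sqrt3\,s=\kappa+\frac{\ell'}{2\kappa}+O\Big(\frac1{\kappa d^2}\Big).
$$
Integrating the middle term by parts and using (\ref{small}) proves (\ref{bulk1}).

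From (\ref{uv}),
$$
\psi'=\kappa+\Big(\frac{D'}{2D}-\frac{A'}A\Big)\sin\psi\cos\psi+\frac g{\sqrt D}\sin^2\psi
=\kappa+\frac g{2\sqrt D}+g_1\sin2\psi+g_2\cos2\psi ,
$$
where $g_i=O(1/d)$ and $g_i'=O(1/d^2)$. The first form shows that $\psi'=\kappa$ at the zeros of $p_n$. In the integrals of the last two terms, insert $1=\psi'/\kappa+O(1/\kappa d)$ and integrate by parts. By (\ref{small}) both are $O(L^{-1/2})$, which proves (\ref{bulk2}).
\epf

\subsection{Outside the support}

The logarithms in (\ref{resJ})--(\ref{resL}) come from the region beyond the edge. Here we put $d=x-x_+$.

\begin{prop}\label{pOut}
Let $\delta>0$ be small and fixed, and let $n$ be large. Then $p_n$ has no zeros in $[x_+,\infty)$, and at a soft edge $u_1v<0$ on $[x_+,1+\delta]$. For $L_0\ep\le d\le\delta$,
\begin{equation}\label{out1}
|r'|\asymp d^{-1/2},\qquad \frac{r''}{r'}=O\Big(\frac1d\Big),\qquad
s=\frac1{4d}\Big(1+O\big(d^{1/2}+(\ep/d)^{1/8}\big)\Big)\asymp\frac1d .
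\end{equation}
Furthermore
\begin{equation}\label{out2}
\int_{x_++L\ep}^\infty s\,dx=\frac14\log\frac2{L\ep}+O(L^{-1/8})+o(1).
\end{equation}
\end{prop}

\pf
On $[x_+,1+2\delta]$ we have $A\asymp1$ and $D\le0$. By (\ref{sys}), $r$ solves the Riccati equation
\begin{equation}\label{ric}
-\sigma r'=nA\,(r-r_-)(r-r_+),\qquad r_\pm=\frac{B\pm\sqrt{-D}}A .
\end{equation}
Here $r_+-r_-\asymp\sqrt d$ for $d\ge\ep$. Recall that $r'<0$ away from the poles, and that $r$ is completely monotone to the right of the last pole. At $x=1+2\delta$ we have $r-r_-\to0$, by (\ref{rlim}). We first show that, for $d\ge L_0\ep$ and $x\le1+2\delta$,
\begin{equation}\label{close}
r-r_-=O(\sqrt\ep),\qquad r(x_+)-r(x)=O(\sqrt d).
\end{equation}

At a soft edge $\sigma>0$, so (\ref{ric}) keeps $r$ out of $[r_-,r_+]$. Thus $r<r_-$ at $1+2\delta$, and by continuity $r<r_-$ all the way down to $x_+$. In particular there is no pole in $[x_+,\infty)$, and $u_1v<0$ by (\ref{uv}). Put $\Delta=r_--r>0$. By (\ref{ric}) and convexity,
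$$
n\Delta(\Delta+\sqrt d)\lesssim-r'(x)\le\frac{r(x_+)-r(x)}d\le\frac{r_-(x_+)-r_-(x)+\Delta}d\lesssim\frac{\sqrt d+\Delta}d .
$$
So $\Delta=O(1/nd)=O(\sqrt\ep)$, and (\ref{close}) follows.

At a hard edge there is no pole in $[1,\infty)$, and $\sigma<0$ for $x>1$. So $r_-\le r\le r_+$ on $[1,1+2\delta]$. This gives the second bound in (\ref{close}), and then $-r'=O(d^{-1/2})$ by convexity. Hence $(r-r_-)(r_+-r)=O(\sqrt{d\ep})$. For $d\ge L_0\ep$ it follows that $r$ is within $O(\sqrt\ep)$ of one of the two roots and never equals their mean. By continuity the root is the same throughout, and at $1+2\delta$ it is $r_-$. This proves (\ref{close}).

The Taylor series of $r(x_+)$ about $x$ has positive terms, so (\ref{close}) implies $r^{(4)}=O(d^{-7/2})$. The same bound holds for $r_-$. Interpolating between $r-r_-$ and its fourth derivative on $[x,x+t]$, with $t=d(\ep/d)^{1/8}$, gives
$$
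(r-r_-)^{(j)}=O\big(\ep^{1/2}t^{-j}+d^{-7/2}t^{4-j}\big)=O\big(d^{1/2-j}(\ep/d)^{1/8}\big),\qquad j=1,2,3 .
$$
We also have $-D(x)=-D(x_+)+|D'(x_+)|d+\cdots$ with $D(x_+)=O(\ep)$. Therefore, with $c=|D'(x_+)|^{1/2}/A(x_+)\asymp1$,
$$
r^{(j)}=-c\,(d^{1/2})^{(j)}\Big(1+O\big(d^{1/2}+(\ep/d)^{1/8}\big)\Big),\qquad j=1,2,3 .
$$
Since $\cS(d^{1/2})=3/(8d^2)$, this proves (\ref{out1}).

Finally fix $\delta'<\delta$. By (\ref{out1}), the integral of $s$ over $[x_++L\ep,1+\delta']$ is
$$
\tfrac14\log(\delta'/L\ep)+O(\sqrt{\delta'}+L^{-1/8})+o(1).
$$
By (\ref{Sch}) and (\ref{rlim}), using the variable $1/x$ near infinity, the integral over $[1+\delta',\infty)$ tends to
$$
\int_{1+\delta'}^\infty\frac{dx}{2(x^2-1)}=\frac14\log\frac{2+\delta'}{\delta'} .
$$
Adding the two and letting $\delta'\to0$ gives (\ref{out2}).
\epf

\section{Asymptotic expansions at the edge}

\subsection{The soft and hard edge limits}

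Let $*=\ai$ at a soft edge and $*=\alpha$ at a hard edge. Suppose that $-L$ is not a zero of $\ai$, respectively of $F_\alpha$. Let $k$ be the number of zeros of $p_n$ to the right of $x_+-L\ep$. Define $\psi_+\in(k\pi,(k+1)\pi)$ by
$$
\cot\psi_+=-\frac v{\sqrt D\,u_1}\Big|_{x=x_+-L\ep}.
$$
The limit kernels below are the familiar ones (see e.g.~\cite{Va07}). We derive them from (\ref{uv}), because they are needed with the centring $x_+$ and together with the phase $\psi_+$.

\begin{prop}\label{pEdge}
As $n\to\infty$ we have $\ep\,s(x_++\ep\xi)\to s_*(\xi)$, locally uniformly on $\R$. The limit of $\psi_+$ exists, and it equals $\chi_*(L)+\pi/4+o(1)$ as $L\to\infty$.
\end{prop}

\pf
Put $x=x_++\ep\xi$. In the two systems below, $o(1)$ denotes an analytic function of $\xi$ which tends to zero locally uniformly in $\mathbb C$.

At a soft edge, let $(Y,V)$ be the constant multiple of $(u_1,\,n\ep v/\sigma(1))$ which is a unit vector at $\xi=0$. Since $n\ep^2\to0$, (\ref{uv}) and (\ref{eps}) give
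$$
Y'=(1+o(1))V,\qquad V'=(\xi+o(1))Y+o(1)V .
$$
Along subsequences, $(Y,V)$ therefore converges to $(Y_\infty,Y_\infty')$, where $Y_\infty\ne0$ solves Airy's equation. By Proposition \ref{pOut}, $Y_\infty Y_\infty'\le0$ for $\xi>0$. This forces $Y_\infty$ to be a multiple of $\ai$.

At a hard edge, let $Y=p_n/p_n(1)$ and $V=n(Ap_{n-1}-Bp_n)/(\sigma'(1)p_n(1))$. Near $x=1$ we have $\tau/\sigma=\alpha/(x-1)+O(n)$, and $n\ep\to0$. So (\ref{uv})--(\ref{eps}) give
$$
\xi\frac d{d\xi}\begin{pmatrix}Y\\V\end{pmatrix}
=\left[\begin{pmatrix}-\alpha/2&1\\ \alpha^2/4&-\alpha/2\end{pmatrix}
+\xi\begin{pmatrix}0&0\\1/4&0\end{pmatrix}+\xi\,o(1)\right]\begin{pmatrix}Y\\V\end{pmatrix},
$$
with $(Y,V)=(1,\alpha/2)$ at $\xi=0$. The first matrix, $R_0$ say, has eigenvalues $0$ and $-\alpha<1$. Hence $(j-R_0)^{-1}=O(1/j)$ for integers $j\ge1$. The recursion for the Taylor coefficients then shows that $(Y,V)$ is locally bounded and converges coefficient by coefficient. The limit is $(F_\alpha,\ \xi F_\alpha'+\alpha F_\alpha/2)$.

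In both cases, the last formula in (\ref{uv}) shows that a suitable affine function of $r$, multiplied by $Y$, has the form $\hat V=(1+o(1))V+o(1)Y$. Up to factors which do not affect $s$, the kernel $K$ equals $(Y(\xi)\hat V(\eta)-\hat V(\xi)Y(\eta))/(\xi-\eta)$. This converges locally uniformly in $\mathbb C^2$ to a non-zero multiple of $K_*$. The first assertion follows.

By Hurwitz's theorem and Proposition \ref{pOut}, $k$ is eventually the number of zeros of $\ai$, or of $F_\alpha$, in $(-L,0)$. Also $\cot\psi_+$ tends to
$$
-\frac{\ai'(-L)}{\sqrt L\,\ai(-L)}\quad\mbox{(soft)},\qquad
\frac{\sqrt L\,J_\alpha'(\sqrt L)}{\sqrt{L-\alpha^2}\,J_\alpha(\sqrt L)}\quad\mbox{(hard)}.
$$
So $\psi_+$ has a limit. This limit extends continuously in $L$, with the value $j\pi$ at the $j$th zero. The large argument forms of the Airy and Bessel functions \cite{Ol74} show that it equals $\chi_*(L)+\pi/4+o(1)$ modulo $\pi$. The multiple of $\pi$ vanishes, because $\chi_*(L)+\pi/4=j\pi+o(1)$ at the $j$th zero \cite{Ol74}.
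\epf

\subsection{Matching the three regions}

If $f(\cos\theta)$ has Fourier series $\sum_kf_k\cos k\theta$, we write $\tilde f(\theta)$ for the conjugate function, with Fourier series $\sum_kf_k\sin k\theta$.

\begin{prop}\label{pMain}
The limits (\ref{const}) exist. The expansion (\ref{resH}) holds for weights of Hermite type, (\ref{resL}) holds for weights of Laguerre type, and (\ref{resJ}) holds for the weight (\ref{wJ}) with $f$ a polynomial. In the last case, for fixed $0<\theta_1<\theta_2<\pi$,
\begin{equation}\label{local}
E_n([\cos\theta_2,\cos\theta_1])=\frac1{\pi\sqrt3}
\Big[\Big(n+\frac{\alpha+\beta}2\Big)\theta+\frac12\tilde f(\theta)\Big]_{\theta_1}^{\theta_2}+o(1).
\end{equation}
\end{prop}

\pf
In the edge variable, $\ep\kappa$ tends to $|\xi|^{1/2}$ at a soft edge and to $(|\xi|-\alpha^2)^{1/2}/2|\xi|$ at a hard edge. Letting $n\to\infty$ in (\ref{bulk1}) and (\ref{out1}) gives, for $L'>L$ and $\xi\ge L_0$,
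$$
\sqrt3\int_{-L'}^{-L}s_*\,d\xi=\chi_*(L')-\chi_*(L)+O(L^{-1/2}),\qquad
s_*(\xi)=\frac1{4\xi}+O(\xi^{-9/8}).
$$
Hence the limits (\ref{const}) exist.

Label the quantities belonging to the two edges by $\pm$. Write $\approx$ for equality up to a term which vanishes when first $n\to\infty$ and then $L\to\infty$. After reflection we have $\cot\psi_-=v/(\sqrt Du_1)$ at the left end of $I_L$. Since $p_n$ has exactly $n$ real zeros, the last statement of Proposition \ref{pBulk} shows that $\psi$ increases across $I_L$ by exactly
$$
(n+1)\pi-\psi_+-\psi_- .
$$
Moreover $g/\sqrt D=O(d^{-1/2})$, so
$$
\int_{I_L}\frac{g\,dx}{2\sqrt D}\to\frac12\int_{-1}^1\frac{dx}{\sqrt{1-x^2}}=\frac\pi2 .
$$
Propositions \ref{pBulk} and \ref{pEdge} now give
\begin{equation}\label{bulktot}
\sqrt3\int_{I_L}s\,dx\approx n\pi-\chi_+(L)-\chi_-(L).
\end{equation}
By Propositions \ref{pOut} and \ref{pEdge}, the integral of $s$ over each component of $\R\setminus I_L$ is
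$$
\approx\int_{-L}^Ls_\pm\,d\xi+\frac14\log\frac2{L\ep_\pm}.
$$
On adding, the divergent terms in $L$ cancel, and we obtain
\begin{equation}\label{general}
E_n(\R)=\frac n{\sqrt3}+\sum_\pm\Big(\frac1{4\pi}\log\frac2{\ep_\pm}+c_\pm\Big)+o(1).
\end{equation}

By (\ref{eps}) and Proposition \ref{pSys}, $2/\ep_\pm$ equals $(8mn)^{2/3}$ for Hermite type and $(2n)^2$ for Jacobi type. For Laguerre type, $2/\ep_+=(2mn)^{2/3}$ and $2/\ep_-=(4mn/(2m-1))^2$. This gives the three formulas for $E_n(\R)$. Adding only the inner halves of the edge regions to (\ref{bulktot}) gives the formula for $E_n([-1,1])$.

For (\ref{local}) we use Szeg\H{o}'s asymptotic formula, which for these weights holds uniformly on $[\theta_1,\theta_2]$ \cite{KMVV04}. It reads
$$
\sqrt{w(\cos\theta)\sin\theta}\;p_n(\cos\theta)=\sqrt{\tfrac2\pi}\cos\Phi+o(1),\qquad
\Phi=\Big(n+\frac{\alpha+\beta+1}2\Big)\theta+\frac{\tilde f(\theta)}2-\frac{(2\alpha+1)\pi}4 .
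$$
Applying it for $n$ and $n-1$ shows that $(\sqrt Du_1,v)$ has direction $(\cos\Phi,\sin\Phi)+o(1)$. So $\psi+\Phi$ is constant on the interval, up to $o(1)$. The integral of $g/2\sqrt D$ tends to $(\theta_2-\theta_1)/2$. Since $L$ is arbitrary, Proposition \ref{pBulk} gives (\ref{local}).
\epf

\section{Jacobi weights with a continuous factor}

\subsection{Estimates for the Jacobi kernel}

In this section $p_k$, $K$ and $s_0=s[K]$ belong to the weight $w_0=(1-x)^\alpha(1+x)^\beta$. For $x\in\R$, let $e_0,e_1$ be the polynomials obtained from $K(x,\cdot)$ and $\partial_xK(x,\cdot)$ by Gram--Schmidt orthonormalization in $L^2(w_0)$. Let
$$
d\mu_x(y)=(e_0(y)^2+e_1(y)^2)\,w_0(y)\,dy ,
$$
a measure of mass $2$.

We use the angles $y=\cos\phi$ and, for $|x|<1$, $x=\cos\theta$. Write $s_0|dx|=\hat s\,d\theta$ and $\hat e_i=e_i\sqrt{w_0\sin\phi}$. Also put $\theta^*=\min(\theta,\pi-\theta)$ and $N=n+(\alpha+\beta+1)/2$. For a large constant $L_1$, let $\cN$ be the symmetric set of pairs $(\theta,\phi)$ such that
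$$
\min(\theta^*,\phi^*)\ge\max(L_1/n,\,2|\theta-\phi|).
$$

\begin{prop}\label{pKer}
For $\theta^*\ge L_1/n$ and $t>0$,
\begin{equation}\label{k1}
\hat s=O(n),\qquad \mu_x\{|\phi-\theta|>t\}=O(1/nt).
\end{equation}
There is an even function $H(t)=O((1+|t|)^{-2})$ such that, on $\cN$,
\begin{equation}\label{k2}
\hat s\,(\hat e_0^2-\hat e_1^2)=N^2H(N(\theta-\phi))+O\Big(\frac1{\theta^*(|\theta-\phi|+1/n)}\Big).
\end{equation}
For $x=1+d$ with $L_0\ep\le d\le\delta$,
\begin{equation}\label{k3}
\mu_x\{\phi>t\}=O(d^{1/2}t^{-8}).
\end{equation}
\end{prop}

\pf
Let $U(\theta)=p_n(\cos\theta)\sqrt{w_0(\cos\theta)\sin\theta}$. We use the classical estimates \cite[Theorem 8.21.13, (8.8.1), (4.24.2), (7.32.5), (4.21.7)]{Sz75}. For $\theta^*\ge1/n$ and each fixed $j\ge0$ they give
\begin{equation}\label{U}
U^{(j)}(\theta)=\sqrt{\tfrac2\pi}\,\frac{d^j}{d\theta^j}\cos\big(N\theta-\tfrac14(2\alpha+1)\pi\big)+O(n^{j-1}/\theta^*).
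\end{equation}
For $\theta\le1/n$ they give $|U|+\theta|U'|=O((n\theta)^{\alpha+1/2})$, and similarly near $\pi$. So the function $Z=|U|+|U'|\sin\phi/(1+n\sin\phi)$ satisfies $\int_JZ^2d\phi=O(|J|)$ on all intervals $J$ of length at least $1/n$.

For the weight $w_0$, the proof of Proposition \ref{pSys} gives
$$
\cD p_k=-\Big(k+1+\frac{\alpha+\beta}2\Big)a_{k+1}p_{k+1}+\Big(k+\frac{\alpha+\beta}2\Big)a_kp_{k-1}.
$$
Hence
\begin{equation}\label{ABC}
nA=2Na_n,\qquad nB'=N-\tfrac12,\qquad C'=0 .
\end{equation}
Let $\cK(\theta,\phi)=K(x,y)\sqrt{w_0(x)w_0(y)\sin\theta\sin\phi}$. Eliminating $p_{n-1}$ from (\ref{CD}) by (\ref{sys}) gives
\begin{align}
\cK+\tfrac12U(\theta)U(\phi)
&=\frac{\sin\theta\,U'(\theta)U(\phi)-\sin\phi\,U(\theta)U'(\phi)}{2N(\cos\theta-\cos\phi)}\label{K1}\\
&=-\frac1{4N}\Big(G_-\cot\frac{\theta-\phi}2+G_+\cot\frac{\theta+\phi}2\Big),\label{K2}
\end{align}
where $G_\pm=U'(\theta)U(\phi)\pm U(\theta)U'(\phi)$.

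The function $G_-+(2N/\pi)\sin N(\theta-\phi)$ vanishes on the diagonal. By (\ref{U}), its derivatives of order $j$ are $O(n^j/\theta^*)$ on $\cN$. So (\ref{K2}) and Taylor's formula show that, on $\cN$ and for $i,j\le1$,
\begin{equation}\label{K3}
\partial_\theta^i\partial_\phi^j\Big(\cK-\frac N\pi S(N(\theta-\phi))\Big)=O(n^{i+j}/\theta^*),\qquad S(t)=\frac{\sin t}t .
\end{equation}
Up to sign, $\hat e_0$ and $\hat e_1$ result from orthonormalizing $\cK(\theta,\cdot)$ and $\partial_\theta\cK(\theta,\cdot)$ in $L^2(0,\pi)$. The Gram matrix of these two functions is given by (\ref{K3}) on the diagonal. We obtain $\hat s=N/\sqrt3+O(1/\theta^*)$ and, on $\cN$,
$$
\pm\hat e_0=\sqrt{\frac N\pi}\,S(N(\theta-\phi))+O\Big(\frac1{\sqrt n\,\theta^*}\Big),\qquad
\pm\hat e_1=\sqrt{\frac{3N}\pi}\,S'(N(\theta-\phi))+O\Big(\frac1{\sqrt n\,\theta^*}\Big).
$$
This proves (\ref{k2}), with $H=(S^2-3S'^2)/\pi\sqrt3$.

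Next note that $(\sin\theta+\sin\phi)/|\cos\theta-\cos\phi|=O(1/|\theta-\phi|)$. For $\theta^*\ge L_1/n$ and $|\theta-\phi|\ge1/n$, (\ref{K1}) therefore gives $|\cK|+|\partial_\theta\cK|/n\lesssim Z(\phi)/|\theta-\phi|$. Thus $\hat e_i^2\lesssim Z(\phi)^2/n(\theta-\phi)^2$. Summing over dyadic intervals proves (\ref{k1}).

For (\ref{k3}), let $\zeta(y)=(p_{n-1}(y)-r(x)p_n(y))/(x-y)$. This is a multiple of $K(x,y)$, and $\|\zeta\|^2=-r'/a_n$. Hence
$$
\pm e_0=\frac\zeta{\|\zeta\|},\qquad
\pm e_1=\frac1{s_0\|\zeta\|}\Big(\partial_x\zeta-\frac{r''}{2r'}\zeta\Big).
$$
From the definition, $\|(x-y)^2\zeta\|=O(1)$ and $\|(x-y)^2\partial_x\zeta\|=O(1+|r'|)$. So (\ref{out1}) gives $\int(x-y)^4d\mu_x=O(d^{1/2})$. As $x-y\gtrsim\phi^2$, (\ref{k3}) follows.
\epf

\subsection{The effect of the factor}

Let $\Pi$ be the orthogonal projection in $L^2(w_0)$ onto the polynomials of degree less than $n$, and let $T=\Pi e^f\Pi$ act on its range. For real $f$, the kernel (\ref{CD}) of the weight $w_0e^f$ is $\int(T^{-1}K(x,\cdot))\,K(y,\cdot)\,w_0$. Let $\bar x$ be the point of $[-1,1]$ nearest to $x$. The function (\ref{KR}) for the weight $w_0e^f$ is then
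\begin{equation}\label{sf}
s_f=s_0\frac{\sqrt{\det\Gamma}}{\Gamma_{00}},\qquad
\Gamma_{ij}=e^{f(\bar x)}\int(T^{-1}e_i)\,e_j\,w_0\,dy\quad(i,j=0,1).
\end{equation}

This formula extends to complex $f$ with $|{\rm Im}\,f|\le\frac14$. Indeed $e^{-f(\bar x)}T$ is then bounded, and its Hermitian part has a positive lower bound, with constants depending only on $\|f\|_\infty$. The same is then true of its inverse. So $\Gamma$ stays in a compact subset of the convex set of complex symmetric matrices with positive definite real part, and $\sqrt{\det\Gamma}/\Gamma_{00}$ is holomorphic on that set. We put $E_n(I;f)=\pi^{-1}\int_Is_f\,dx$, which is holomorphic in $f$.

\begin{prop}\label{pPert}
Let $f$ be continuous, with $|{\rm Im}\,f|\le\frac14$ and $\|f\|_\infty\le f_*$. For large $n$ and every interval $I\subset\R$, bounded or not,
$$
E_n(I;f)-E_n(I;0)=O(\Omega_n+\Omega_n^{1/2}).
$$
The implied constant depends only on $\alpha$, $\beta$ and $f_*$.
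\end{prop}

\pf
Write $e^{-f(\bar x)}T=1+X$, where $X=\Pi(e^{f-f(\bar x)}-1)\Pi$. We have
$$
(1+X)^{-1}=1-X+X(1+X)^{-1}X,\qquad
\frac{\sqrt{\det\Gamma}}{\Gamma_{00}}=1+\frac{\Gamma_{11}-\Gamma_{00}}2+O(\|\Gamma-1\|^2).
$$
It follows that
\begin{equation}\label{lin}
s_f-s_0=\frac{s_0}2\int(f(y)-f(\bar x))(e_0^2-e_1^2)\,w_0\,dy
+O\Big(s_0\int|f(y)-f(\bar x)|^2d\mu_x(y)\Big).
\end{equation}
We will bound the integral of (\ref{lin}) over $I$ by a multiple of $\Omega_n+\Lambda_n$, where
$$
\Lambda_n=\int_0^\pi\frac{\omega(t)\log(2\pi/t)}{t+1/n}\,dt .
$$
This suffices, since $\Lambda_n=O(\Omega_n^{1/2})$ by the Cauchy--Schwarz inequality. We use throughout that $\omega$ is increasing and subadditive.

Let $\Theta$ be the interval of those $\theta$ with $\cos\theta\in I$ and $\theta^*\ge2L_1/n$. On $\Theta$, (\ref{k1}) and a dyadic decomposition bound the contribution of the error term in (\ref{lin}) by
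$$
n\sum_{1\le2^j\le\pi n}2^{-j}\omega(2^j/n)^2\lesssim\Omega_n .
$$
The linear term over $\Theta$ has three parts.

(i) If $\theta\in\Theta$ and $(\theta,\phi)\notin\cN$, then $|\theta-\phi|\ge\theta^*/3$. By (\ref{k1}), these pairs contribute at most a multiple of
$$
\int_\Theta d\theta\int_{\theta^*/3}^\pi\frac{\omega(t)}{t^2}\,dt\lesssim\Lambda_n .
$$

(ii) On $\cN$, put $t=|\theta-\phi|$ and integrate first over $\theta^*\ge2t$. The error term in (\ref{k2}) then contributes $O(\Lambda_n)$.

(iii) The main term $(f(\cos\phi)-f(\cos\theta))N^2H(N(\theta-\phi))$ is antisymmetric in $\theta$ and $\phi$. Its integral over $\cN\cap(\Theta\times\Theta)$ is therefore zero. In the remaining pairs, $\theta$ and $\phi$ lie on opposite sides of an end point of $\Theta$. These contribute at most a multiple of
$$
\int_0^\pi\frac{t\,\omega(t)}{(t+1/n)^2}\,dt\lesssim\Lambda_n .
$$

Next let $x=1+d$ with $L_0\ep\le d\le\delta$. Taking $t=d^{1/18}$ in (\ref{k3}) gives $\int\omega(\phi)\,d\mu_x\lesssim\omega(t)+t\,\omega(\pi)\lesssim\omega(t)$. By (\ref{lin}) and (\ref{out1}), we then have $s_f-s_0=O(\omega(d^{1/18})/d)$. The integral of this bound over $d$ is at most a multiple of $\int_{1/n}^\pi\omega(t)\,dt/t\lesssim\Lambda_n$. The same argument applies to the left of $-1$.

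What is left of $I$ lies within $O(n^{-2})$ of $\pm1$, or in $|x|\ge1+\delta$. There $\int s_0\,dx=O(1)$, by Proposition \ref{pEdge} and (\ref{rlim}). The contribution is $O(\omega(\pi))=O(\Lambda_n)$.
\epf

\section{Consequences}

\subsection{The rate of convergence and the constant term}

\begin{prop}\label{pRate}
For the weight (\ref{wJ}) with any real continuous $f$, the estimates (\ref{rate}) hold. If $\int_0^\pi\omega(t)^2t^{-2}dt<\infty$, then (\ref{resJ}) and (\ref{local}) hold.
\end{prop}

\pf
Let first $f=0$. By (\ref{D1}) and (\ref{ABC}), $n^2D=(N-\frac12)^2(1-x^2)+O(1)$. So on $I_{L_0}$,
$$
\kappa\,|dx|=\Big(n+O(1)+O\Big(\frac1{n\theta^{*2}}\Big)\Big)d\theta .
$$
Together with (\ref{bulk1}) and Proposition \ref{pEdge}, this gives $E_n(I;0)=n\nu(I)/\sqrt3+O(1)$, uniformly in $I\subset[-1,1]$. The case $I=\R$ is covered by Proposition \ref{pMain}. Proposition \ref{pPert} now yields (\ref{rate}).

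For the second statement, introduce the norm
$$
\|f\|=\|f\|_\infty+\Big(\int_0^\pi\omega(t)^2t^{-2}dt\Big)^{1/2}.
$$
The Fej\'er means of $f(\cos\theta)$ are real polynomials $f^{(k)}$ in $x$. The modulus of continuity of $f-f^{(k)}$ is at most $2\min(\omega(t),\|f-f^{(k)}\|_\infty)$. Hence $\|f-f^{(k)}\|\to0$, by dominated convergence.

By Proposition \ref{pPert}, the holomorphic function
$$
z\mapsto E_n(I;f+z(f^{(k)}-f))-E_n(I;0)
$$
is bounded on the disc $|z|<1/(4\|f-f^{(k)}\|)$, uniformly in $n$, $k$ and $I$. For large $k$, Schwarz's lemma gives
$$
E_n(I;f)-E_n(I;f^{(k)})=O(\|f-f^{(k)}\|),
$$
uniformly in $n$. Now (\ref{resJ}) and (\ref{local}) hold for each $f^{(k)}$, by Proposition \ref{pMain}. The constants in (\ref{resJ}) do not depend on $k$. Those in (\ref{local}) converge, because $\|\tilde f\|_\infty\lesssim\int_0^\pi\omega(t)\,dt/t\lesssim\|f\|$ for every $f$. Letting $n\to\infty$ and then $k\to\infty$ completes the proof.
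\epf

Since $\tilde f$ vanishes at $0$ and $\pi$, extending (\ref{local}) to the whole of $[-1,1]$ would give $(n+(\alpha+\beta)/2)/\sqrt3$ zeros. Comparison with (\ref{resJ}) shows that, at order $O(1)$, the mean density of zeros on $[-1,1]$ has point masses at the end points. The mass at $x=1$ is
$$
c_\alpha^{\rm in}-\frac\alpha{2\sqrt3}=\frac1\pi\lim_{L\to\infty}\int_{-L}^0\Big(s_\alpha(\xi)-\frac1{2\sqrt{3|\xi|}}\Big)d\xi .
$$
This is the integral of the edge profile with its bulk asymptote removed.

\subsection{Optimality of the rate}

\begin{prop}\label{pSharp}
Let $\delta_n>0$ satisfy $\delta_n\to0$ and $n\delta_n^2/\log n\to\infty$. There is a weight (\ref{wJ}), with $\alpha=\beta=-\frac12$ and $f$ continuous, such that along a subsequence
\begin{equation}\label{sharp}
E_n(I)=\nu(I)\Big(\frac n{\sqrt3}+\frac{\sqrt3}{64}\,n\delta_n^2\Big)+o(n\delta_n^2),
\end{equation}
uniformly in the interval $I\subset[-1,1]$. If $\delta_n=n^{-\gamma}$ with $0<\gamma<\frac12$, then $f$ can be chosen with $\omega(t)=O(t^\gamma)$.
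\end{prop}

\pf
Fix a real polynomial $Q_0$ with $Q_0(0)=1$ and no zeros in $|z|\le1$. For large $n$ put $Q(z)=Q_0(z)(1+\delta_nz^n)$, and take $e^{f(\cos\theta)}=|Q(e^{i\theta})|^{-2}$. Implied constants may depend on $Q_0$. For $2k>\deg Q$ we have \cite[Theorem 2.6]{Sz75}
$$
p_k(\cos\theta)=\sqrt{2/\pi}\;{\rm Re}\big(e^{ik\theta}\,\overline{Q(e^{i\theta})}\big).
$$
Let $\Psi(\theta)=(n-\frac12)\theta-\arg Q(e^{i\theta})$. Up to factors which do not affect $s$, the kernel (\ref{CD}) is
$$
\frac{\sin(\Psi(\theta)-\Psi(\phi))}{2\sin\frac12(\theta-\phi)}+\frac{\sin(\Psi(\theta)+\Psi(\phi))}{2\sin\frac12(\theta+\phi)} .
$$
Here $\Psi'\asymp n$ and $\Psi^{(j)}=O(n^j)$. So this kernel differs from $\sin(\Psi(\theta)-\Psi(\phi))/(\theta-\phi)$ by a term whose derivatives of order $j$ on the diagonal are $O(n^j/\theta^*)$. Apply (\ref{Sch}) to $\tan\Psi$. For $\theta^*\ge L_1/n$, with $L_1$ large, we find
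\begin{equation}\label{sPsi}
\sqrt3\,s\,|dx|=\Big(\sqrt{\Psi'^2+\tfrac12\cS\Psi}+O(1/\theta^*)\Big)d\theta .
\end{equation}
The region $\theta^*<L_1/n$ contributes $O(1)$ to $E_n(I)$, since $s_f\asymp s_0$ by (\ref{sf}).

Write $\Psi'=n(1+\lambda)$, and let a dot denote $n^{-1}d/d\theta$. Then $\lambda=-\delta_n\cos n\theta+O(\delta_n^2)$, and the same error bound holds for $\dot\lambda$ and $\ddot\lambda$. Expanding the square root gives
$$
\sqrt{\Psi'^2+\tfrac12\cS\Psi}
=n\Big(1+\lambda+\tfrac14\ddot\lambda-\tfrac12\lambda\ddot\lambda-\tfrac38\dot\lambda^2-\tfrac1{32}\ddot\lambda^2+O(\delta_n^3)\Big).
$$
The linear terms integrate to $O(1)$, because $\Psi-n\theta$ and $\dot\lambda$ are bounded. To leading order the quadratic terms are periodic, with mean $(\frac14-\frac3{16}-\frac1{64})\delta_n^2=\frac3{64}\delta_n^2$. Integrating (\ref{sPsi}) therefore proves (\ref{sharp}) for this $n$-dependent weight, with the error $O(\log n+n\delta_n^3)$.

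To obtain a single weight, take
$$
f(\cos\theta)=-2\sum_{j\ge1}\log|1+\delta_{n_j}e^{in_j\theta}| ,
$$
with the $n_j$ chosen in turn. At step $j$, the product of the earlier factors plays the part of $Q_0$. We take $n_j\ge2n_{j-1}$ so large that $\delta_{n_j}\le2^{-j}$, and that the error just found is at most $n_j\delta_{n_j}^2/j$. We also require that the new factor changes $E_{n_i}(I)$ by at most $2^{-j}$, for all $i<j$ and all $I$. This is possible because (\ref{sf}) is valid with any base weight, so the new factor multiplies $s$ by $1+O(\delta_{n_j})$. Then $f$ is continuous, and (\ref{sharp}) holds along $n=n_j$.

If $\delta_n=n^{-\gamma}$, then $\omega(t)\lesssim\sum_jn_j^{-\gamma}\min(1,n_jt)=O(t^\gamma)$.
\epf

Since $E_n(\R)\ge E_n([-1,1])$, the choice $\delta_n=n^{-\gamma}$ shows that the error $O(n^{1-2\gamma})$ cannot be lowered in either part of (\ref{rate}). In particular, the H\"older exponent $1/2$ is the threshold for (\ref{resJ}).

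Finally, let $\eta_n>0$ be any sequence tending to zero, and take $\delta_n=\max(\eta_n,1/n)^{1/4}$. The resulting weight is a positive continuous multiple of the Chebyshev weight, so it satisfies the hypotheses of \cite{LPX16}. By (\ref{sharp}), the error in neither of the limits (\ref{law}) is $O(\eta_n)$.

\end{document}
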